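\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\bbz{\mathbb Z}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\bW{\mathbf W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Exact Rate of Convergence of the Shape of Young Diagrams for Markov Random Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a word of length $n$ produced by an irreducible, aperiodic Markov chain on a finite ordered alphabet. Houdr\'e and Litherland proved that its normalized RSK shape converges in law to a Brownian functional. We find the exact order of the Kolmogorov distance in this theorem, jointly for all the rows, for every such chain and every initial distribution. The order is either $1/\sqrt n$ or $(\log n)/\sqrt n$, and an explicit condition on the loops of the chain decides which. It is $1/\sqrt n$ for all iid, all doubly stochastic, and all reversible chains. In the iid case this answers a question of Houdr\'e and Talata. We also show that the limiting law determines the asymptotic covariance matrix up to a relabeling of the letters, and so characterize all the chains whose limiting shape is the spectrum of the traceless GUE.
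\end{abstract}

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence attaches to a word of length $n$ in $m$ ordered letters a Young diagram with at most $m$ rows. Its first row has length $LI_n$, the length of the longest weakly increasing subsequences of the word. For iid uniform letters the normalized diagram converges to the spectrum of the $m\times m$ traceless GUE (Kerov \cite{Ke}, Tracy and Widom \cite{TW}, Johansson \cite{Jo}). Non-uniform letters were studied by Its, Tracy and Widom \cite{ITW}. Following a conjecture of Kuperberg \cite{Ku}, Houdr\'e and Litherland \cite[Theorems 3.2 and 3.3]{HL} treated stationary, irreducible, aperiodic Markov chains, for which the limit is a maximal functional of correlated Brownian motions. Houdr\'e and Kidonakis \cite{HK} have recently shown that this functional need not be the largest eigenvalue of any centered Gaussian $m\times m$ Hermitian matrix.

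The theorem of \cite{HL} comes with no rate, and the rates we know of all concern independent letters. Houdr\'e and Talata \cite{HT} gave the bound $O((\log n)/\sqrt n)$ for $LI_n$ in Kolmogorov distance. They obtained $O(1/\sqrt n)$ for uniform binary words, and asked whether this holds in general \cite[Section 5]{HT}. Deslandes and Houdr\'e \cite{DH} noted a difficulty with the coupling used in \cite{HT}. They proved the bound $O((\log n)^2/\sqrt n)$ for $LI_n$ with arbitrary iid letters, and for the cumulative shape with uniform letters. Both papers bound the error by the uniform distance between a random walk and a Brownian motion, which necessarily costs a logarithm.

We determine here the exact order of the error, for the whole shape and for every irreducible, aperiodic chain, stationary or not. The order is $1/\sqrt n$, except for an explicitly described class of chains, for which it is $(\log n)/\sqrt n$.

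The proof uses the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}, with conditional quantile transforms as in its multivariate versions (see \cite{Ei}). In this scheme each of about $\log n$ scales contributes an error of order $1/\sqrt n$. To make these errors summable, we correct the Brownian bridge over each dyadic block so that each of its relevant one-dimensional maxima has exactly the law it has for the chain. Passing from one scale to the next by Lindeberg's method then costs nothing, unless the optimal subsequences use a block in more than one direction, and this is rare. That the corrections are of order one is in the spirit of the results of Nagaev \cite{Na2} and of Siegmund and Yuh \cite{SY} on one-dimensional walks.

Section~2 sets up the combinatorial framework. Section~3 states the main theorem and reduces it to a Berry--Esseen bound for the maximal functionals. The Brownian estimates needed for this bound are in Section~4, and the bound is proved in Section~5. Section~6 contains complements, among them the characterization of the GUE limit.

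\section{Combinatorics}

Let $(X_k)_{k\ge0}$ be an irreducible, aperiodic Markov chain on $\{1<\dots<m\}$, $m\ge2$, with transition matrix $P$ and arbitrary initial law. Let $\pi$ be its stationary distribution, let $\pi_{(1)}\ge\dots\ge\pi_{(m)}$ be the ordered entries of $\pi$, and put $\nu_r=\pi_{(1)}+\dots+\pi_{(r)}$. The vector $a_k\in\bbz^m$ counts the letters of $X_1,\dots,X_k$, and $\Sigma=\lim_k\operatorname{Cov}(a_k)/k$. The rows of the RSK diagram of $X_1,\dots,X_n$ have lengths $R^1_n,\dots,R^m_n$, and $V^r_n=R^1_n+\dots+R_n^r$. Positive constants $c,C$ depend only on $P$ and may change from line to line.

Let $\cA_r$ be the family of $r$-element sets of letters, and let $h_A(l)=|A\cap[1,l]|$. Write $A\le A'$ if $h_A\ge h_{A'}$, that is, if for each $p$ the $p$-th smallest element of $A$ is at most that of $A'$. The form of Greene's theorem given in \cite[Theorem 3.1]{HL} reads
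\begin{equation}\label{greene}
V^r_n=\max\Bigl\{\sum_{k=1}^n\mathbf 1_{\{X_k\in A_k\}}:\ A_1\le\dots\le A_n\text{ in }\cA_r\Bigr\}.
\end{equation}

Since $\Sigma$ may be very degenerate, we first identify the space in which $a_k$ fluctuates. A {\it loop} is a sequence $x_0,\dots,x_k=x_0$ of allowed transitions, and its count vector counts $x_1,\dots,x_k$. Let $\Gamma\subset\bbz^m$ be the group generated by these vectors, $\Gamma_0$ its subgroup of vectors with coordinate sum $0$, and $E$ the real span of $\Gamma_0$. By aperiodicity, some $e\in\Gamma$ has coordinate sum $1$. By the ergodic theorem $\pi$ lies in the span of $\Gamma$, so $e-\pi\in E$. For each letter $x$, take the count vector of an allowed sequence from $1$ to $x$, subtract its length times $e$, and call the result $g(x)$. Then $a_k+g(X_0)-g(X_k)$ belongs to $\Gamma$ and has coordinate sum $k$. Hence
\[
S_k:=a_k-k\pi+g(X_0)-g(X_k)\ \in\ \mathbb L_k:=k(e-\pi)+\Gamma_0\ \subset\ E .
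\]
The increment $S_k-S_{k-1}$ is a function of $(X_{k-1},X_k)$. We interpolate $S$ linearly between integers.

A linear form of $S_k$ with zero asymptotic variance is a coboundary. It therefore vanishes along loops, and so on $E$. Thus $\Sigma$ has range $E$, and we may identify $E$ with $\bbr^d$ in such a way that $S$ has identity asymptotic covariance. The $i$-th coordinate on $E$ becomes $\ip{v_i}{\cdot}$ for some $v_i\in\bbr^d$, and we set $v_A=\sum_{i\in A}v_i$. As $S$ differs by a bounded amount from a martingale with bounded increments, it satisfies the invariance principle, and from any starting state
\begin{equation}\label{azuma}
\bbp\bigl(\max_{k\le s}|S_k|\ge y\bigr)\le C\exp(-cy^2/s).
\end{equation}
If $v_A=v_{A'}$, then $\mathbf 1_A-\mathbf 1_{A'}$ annihilates $e-\pi$. Therefore
\begin{equation}\label{nonzero}
v_A\ne v_{A'}\quad\text{whenever }\pi(A)-\pi(A')\notin\bbz .
\end{equation}
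Call two letters $i,j$ {\it locked} if they occur equally often in every loop. By \eqref{nonzero}, this is equivalent to $v_i=v_j$, and it implies $\pi_i=\pi_j$.

Let $\cO_r=\{A\in\cA_r:\pi(A)=\nu_r\}$. These are the sets in $\cA_r$ which contain every letter of probability greater than $\pi_{(r)}$ and no letter of probability less than $\pi_{(r)}$. A {\it route} is a non-decreasing map $\gamma:\bbr\to\cO_r$. It has at most $N:=m^2$ jumps. For a continuous $f:[0,T]\to\bbr^d$, define
\[
w(\gamma,f)=\int_0^T\ip{v_{\gamma(t)}}{df(t)},\qquad F_r(f)=\max_\gamma w(\gamma,f).
\]
A route is {\it $\tau$-optimal} if its weight $w(\gamma,f)$ is at least $F_r(f)-\tau$. All these functionals are $C$-Lipschitz for the uniform norm, and $F_0=F_m=0$. If $B$ is a standard Brownian motion in $\bbr^d$ on $[0,1]$, then $(\ip{v_i}{B})_{i\le m}$ has covariance $t\Sigma$, and the limits of \cite{HL} are
\[
V^r_\infty=F_r(B),\qquad R^r_\infty=F_r(B)-F_{r-1}(B).
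\]
By a {\it statistic} $G$ we mean one of the functionals $F_r-F_{r-1}$, $1\le r\le m$, or $F_r$, $1\le r<m$. From \eqref{greene},
\begin{equation}\label{U}
|V^r_n-n\nu_r-U_r|\le C,\qquad U_r:=\max_\gamma\Bigl\{w(\gamma,S)-\int_0^n\bigl(\nu_r-\pi(\gamma(t))\bigr)dt\Bigr\},
\end{equation}
where now $\gamma$ runs over the non-decreasing maps into $\cA_r$. Both $U_r$ and $F_r(S)$ are attained with integer jump times, and $U_r\ge F_r(S)$.

We next sort the pairs $A\le A'$ in $\cO_r$ into {\it types}. Let $H\le H'$ range over the elements of $\cO_r$ between $A$ and $A'$. The pair is
\begin{itemize}
\item {\it null} if always $v_H=v_{H'}$;
\item of {\it direction} $u$, a unit vector, if it is not null and always $v_H-v_{H'}\in[0,\infty)u$;
\item {\it wild} otherwise.
\end{itemize}
Only finitely many directions occur. If a pair is enlarged, by lowering $A$ or raising $A'$, then a wild pair stays wild, and a pair of direction $u$ keeps its direction or becomes wild. Any $A\le A'$ in $\cO_r$ are joined by moves which replace a letter by the next larger letter of the same probability. For a null pair, each such move is between locked letters. The pair of a route {\it across} $[s,t]$ is $(\gamma(s-),\gamma(t+))$.

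Let $f$ have increment $z$ over $I=[s,t]$, and let $A=H_0\le\dots\le H_q=A'$. The route which jumps from $H_{p-1}$ to $H_p$ at time $t_p\in I$ has weight over $I$ equal to
\begin{equation}\label{parts}
\ip{v_{A'}}{z}+\sum_{p=1}^q\ip{v_{H_{p-1}}-v_{H_p}}{f(t_p)-f(s)} .
\end{equation}
Let $W(f|_I)(A,A')$ be the largest such weight. We call $\ip{v_{A'}}{z}$ the {\it base value} of this entry, and the non-negative remainder its {\it excess}. By \eqref{parts}, the excess of a null pair is $0$, while
\begin{equation}\label{tame}
\text{the excess of a pair of direction $u$ is }\ |v_A-v_{A'}|\max_{I}\ip{u}{f-f(s)} .
\end{equation}
Arrays of adjacent intervals compose by
\[
(W\otimes W')(A,A')=\max_{A\le H\le A'}\bigl\{W(A,H)+W'(H,A')\bigr\}.
\]
For a list of arrays $\bW=(W_1,\dots,W_K)$, put
\[
F_r(\bW)=\max\Bigl\{\sum_{j=1}^KW_j(A_{j-1},A_j):\ A_0\le\dots\le A_K\text{ in }\cO_r\Bigr\}.
\]
For the arrays of $f$ over a partition of $[0,T]$, this is $F_r(f)$.

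\section{The Rate of Convergence of the Shape}

The distance we study is
\[
D_n=\sup_{x\in\bbr^m}\Bigl|\bbp\Bigl(\frac{R^r_n-n\pi_{(r)}}{\sqrt n}\le x_r\text{ for all }r\Bigr)-\bbp\bigl(R^r_\infty\le x_r\text{ for all }r\bigr)\Bigr|.
\]
Say that $P$ is {\it exceptional} if there are letters $i<l<j$ such that:
\begin{itemize}
\item[(a)] $i$ and $j$ are locked, and no letter strictly between them has probability $\pi_i$;
\item[(b)] the count vector $y$ of some loop satisfies $(y_l-y_i)(\pi_l-\pi_i)<0$.
\end{itemize}

\begin{theorem}\label{main}
Let $P$ be irreducible and aperiodic. There are $c,C>0$ such that, for every initial law and every $n\ge2$,
\begin{align*}
\frac{c}{\sqrt n}&\le D_n\le\frac{C}{\sqrt n}&&\text{if $P$ is not exceptional,}\\
\frac{c\log n}{\sqrt n}&\le D_n\le\frac{C\log n}{\sqrt n}&&\text{if $P$ is exceptional.}
\end{align*}
The upper bounds also hold for the joint distribution function of $(V_n^r-n\nu_r)/\sqrt n$, $1\le r<m$.
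\end{theorem}

Before the proof, we illustrate both cases.

\begin{corollary}
$D_n$ is of exact order $1/\sqrt n$ if $\Sigma$ has rank $m-1$, if $P$ is doubly stochastic, or if $P$ is reversible. In particular this is so for iid letters.
\end{corollary}

\begin{proof}
In the first case the $v_i$ are distinct. In the second $\pi$ is uniform, so (b) fails. In the third, suppose that $i\ne j$ are locked. The loops $i,l,i$ and $j,l,j$ show that $i$ leads only to $j$ and $j$ only to $i$, contrary to aperiodicity.
\end{proof}

\begin{Example}
The matrix
\[
P=\begin{pmatrix}0&0&1\\ 1/2&1/2&0\\ 3/4&1/4&0\end{pmatrix}
\]
has $\pi=(2/5,1/5,2/5)$. The letters $1$ and $3$ are locked, and the loop $2,2$ satisfies {\rm(b)}. An increasing subsequence can switch from $1$ to $3$ at any place at a bounded cost, and so it can collect the longest run of $2$s, whose length is of order $\log n$.
\end{Example}

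The main ingredient is the following bound, which holds for exceptional chains as well. It is proved in Section~5.

\begin{proposition}\label{core}
Let $B$ be a standard Brownian motion on $[0,n]$. For all thresholds $x_G\in(-\infty,\infty]$ indexed by the statistics,
\[
\bigl|\bbp(G(S)\le x_G\text{ for all }G)-\bbp(G(B)\le x_G\text{ for all }G)\bigr|\le C/\sqrt n .
\]
Moreover, for every statistic $G$, every real $x$ and every $y\ge1$,
\begin{equation}\label{conc}
\bbp(|G(S)-x|\le y)\le Cy/\sqrt n.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: bounds valid for every chain.}
For each $r$, fix a maximizer $\gamma$ of $U_r$ with integer jump times. Its {\it excursions} are the maximal subintervals of $[0,n]$ on which it lies outside $\cO_r$. We {\it erase} an excursion by giving $\gamma$ there its preceding value. If the excursion starts at $0$ we use the following value instead, and if it is all of $[0,n]$ we use any element of $\cO_r$.

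Erasing an excursion of length $\ell$ loses at most $C\ell$. It cannot gain anything, although it saves at least $c\ell$ in the integral in \eqref{U}. Hence $S$ oscillates by at least $c\ell$ on the excursion. Call an interval with this property {\it unusual}. By \eqref{azuma}, a given interval of length $\ell$ is unusual with probability at most $Ce^{-c\ell}$, whatever its initial state. Therefore
\begin{equation}\label{log}
\bbp\bigl(0\le U_r-F_r(S)\le C\log n\text{ for all }r\bigr)\ge1-n^{-3}.
\end{equation}
With \eqref{U} and Proposition~\ref{core}, this gives the upper bound $C(\log n)/\sqrt n$.

The integer $R^1_n$ lies in an interval of length $C\sqrt n$ with probability at least $1/2$, so its law has an atom of mass at least $c/\sqrt n$. The law of $R^1_\infty$ has no atom, by Lemma~\ref{shell} below. Thus $D_n\ge c/\sqrt n$.

\smallskip
{\it Step 2: the upper bound when $P$ is not exceptional.}
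Consider an excursion touching neither $0$ nor $n$, across which the pair $(A,A')$ is null. We claim that erasing it loses at most $C$. Join $A$ to $A'$ by moves $i\to j$ between locked letters, and consider the connected components of the union of the intervals $[i,j]$. Any $H\in\cA_r$ between $A$ and $A'$ agrees with $A$ outside these components, and has as many elements as $A$ in each of them. Within a component, the letters of probability $\pi_{(r)}$ occur equally often in any given loop. Since (b) fails, the more probable letters of the component occur at least that often, and the less probable ones at most that often. As $A$ contains all the former and none of the latter, no loop visits $H$ more often than $A$. Every segment of the word can be closed into a loop in at most $m$ steps, and the claim follows.

Let $\ell\ge0$ be the greatest length, over all $r$, of the other excursions. Then $U_r-F_r(S)\le C(\ell+1)$ for all $r$, and erasing all the excursions produces $C(\ell+1)$-optimal routes. By Proposition~\ref{core}, it suffices to bound the probability that $|G(S)-x_G|\le C(\ell+1)$, for each $G$. For a constant $\ell_0$, the values $\ell\le\ell_0$ contribute $O(1/\sqrt n)$ by \eqref{conc}. The values $\ell>C\log n$ contribute at most $n^{-3}$.

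Now fix a value $\ell\in(\ell_0,C\log n]$, an index $r$, and a non-null pair $(A,A')$ in $\cO_r$. Let $E_t$ be the event that $[t,t+\ell]$ is unusual, that $|G(S)-x_G|\le C\ell$, and that some $C\ell$-optimal route has pair $(A,A')$ across $[t,t+\ell]$. For a large constant $C_1$, call a segment of $\ell^2$ steps {\it favorable} if the increment of $S$ along it has norm at most $\ell$ and its array satisfies $W(A,A')\ge C_1\ell$. Some $H$ between $A$ and $A'$ has $v_H\neq v_{A'}$. So, by \eqref{parts}, the invariance principle and aperiodicity, the favorable segments from any state $x$ to any state $x'$ have total probability at least $c$, once $\ell_0$ is large.

In a word of $E_t$, replace the segment $[t,t+\ell]$ by a favorable segment with the same end states. This gives a walk $S'$ of length $n'=n-\ell+\ell^2$, with $|G(S')-x_G|\le C\ell^2$. A route which is constant on the new segment has weight at most $F_r(S)+C\ell$, whereas $F_r(S')\ge F_r(S)+(C_1-C)\ell$, with $C$ independent of $C_1$. For $C_1$ large, every maximizer of $F_r(S')$ therefore jumps in $[t,t+\ell^2]$. Let $E_t'$ be the event that a word of length $n'$ has this property and satisfies $|G(S')-x_G|\le C\ell^2$. Summing over the prefixes and suffixes of the words of $E_t$, the Markov property gives $\bbp(E_t)\le Ce^{-c\ell}\,\bbp(E'_t)$. A word belongs to at most $N(\ell^2+1)$ of the events $E_t'$. So, by \eqref{conc} at length $n'$,
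\[
\sum_t\bbp(E_t)\le C\ell^4e^{-c\ell}/\sqrt n .
\]
For an excursion touching $0$ or $n$ there are only two values of $t$, and the same bound follows by inserting an arbitrary segment of $\ell^2$ steps with the same end states. Summing over $\ell$ gives the upper bound $C/\sqrt n$.

\smallskip
{\it Step 3: the lower bound when $P$ is exceptional.}
Let $i<l<j$ satisfy (a) and (b), and let $\mathcal K$ be the set of letters of probability $\pi_i$. Choose $y\in\bbr^d$ such that $\ip{\cdot}{y}$ separates the distinct vectors among the $v_k$. Put
\[
A=\{k:\pi_k>\pi_i\}\cup\{k\in\mathcal K:\ip{v_k}{y}>\ip{v_i}{y}\}\cup\{k\in\mathcal K:v_k=v_i,\ k\le i\},
\]
$r=|A|$, and $A^+=(A\setminus\{i\})\cup\{j\}$. Let $\mathcal M$ be the set of maximizers of $\ip{v_H}{y}$ in $\cO_r$. Its least element is $A$, and $v_H=v_A$ on $\mathcal M$. Let $\mathcal M_0$ consist of the $H\in\mathcal M$ for which $(A,H)$ is null.

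We first show that, with probability bounded below, every maximizer of $F_r(S)$ stays for a time $cn$ at some element of $\mathcal M_0$. Let $f_0$ be a path from $0$ to $y$ which visits all the basis vectors and their opposites. By \eqref{parts}, $W(f_0)(A,H)>\ip{v_A}{y}$ for $H\in\mathcal M\setminus\mathcal M_0$. Let $f_1$ be the concatenation of $N+1$ copies of $f_0$, and let $\phi(H)$ be the largest weight on $f_1$ of a route with values $\ge H$. Then $\phi(A)>\phi(H)$ for $H\in\mathcal M\setminus\mathcal M_0$. Indeed, a route attaining $\phi(H)$ is constant on one copy, where it earns at most $\ip{v_A}{y}$. We may delete this copy, and add a copy at the start on which we go from $A$ to $H$.

Let $f$ be linear with increment $\lambda y$ on $[0,1/2]$, and follow $f_1$ on $[1/2,1]$. Then $F_r(f)\ge\lambda\ip{v_A}{y}+\phi(A)$. A route which visits $H\in\mathcal M\setminus\mathcal M_0$ before time $1/2$ has weight at most $\lambda\ip{v_A}{y}+\phi(H)$. A route which spends half of $[0,1/2]$ outside $\mathcal M$ has weight at most $\lambda\ip{v_A}{y}-c\lambda+C$. For a large fixed $\lambda$, neither kind of route is optimal for any path uniformly close to $f$. Our assertion now follows from the invariance principle.

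Suppose then that a maximizer $\gamma$ of $F_r(S)$ equals $H\in\mathcal M_0$ on an interval $J$ of length $cn$. If $\mathcal K=\{k_1<\dots<k_q\}$, then for all $H'\in\cO_r$,
\[
v_{H'}=\text{const}+\sum_{p<q}h_{H'}(k_p)(v_{k_p}-v_{k_{p+1}}).
\]
The functions $h_A$, $h_H$, $h_{A^+}$ agree at every $k_p$ with $v_{k_p}\ne v_{k_{p+1}}$. Hence $v_{\gamma(t)}$ is unchanged if we replace $h_{\gamma(t)}$ by $\max(h_{\gamma(t)},h_A)$ before $J$, by $h_A$ on $J$, and by $\min(h_{\gamma(t)},h_{A^+})$ after $J$. The new maximizer may pass from $A$ to $A^+$ anywhere in $J$.

Let $A^\circ=(A\setminus\{i\})\cup\{l\}$ if $\pi_l<\pi_i$, and $A^\circ=(A\setminus\{l\})\cup\{j\}$ otherwise. Then $A\le A^\circ\le A^+$, and the loop in (b) visits $A^\circ$ more often than $A$. For $c'$ small, with probability tending to $1$, every interval of length $cn$ contains $\lfloor c'\log n\rfloor$ consecutive copies of this loop. On $J$, use $A$ before these copies, $A^\circ$ along them, and $A^+$ after them. This shows that, for large $n$,
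\begin{equation}\label{gain}
\bbp\bigl(U_r-F_r(S)\ge c\log n\bigr)\ge c .
\end{equation}

Put $\xi_s=(R^s_n-n\pi_{(s)})/\sqrt n$ and $\xi'_s=(F_s(S)-F_{s-1}(S))/\sqrt n$. By \eqref{U}, \eqref{gain} and $U_r\ge F_r(S)$, some $s\le r$ has $\bbe(\xi_s-\xi_s')\ge c(\log n)/\sqrt n$. By \eqref{log}, $\|\xi_s-\xi'_s\|_2\le C(\log n)/\sqrt n$. By tightness and the Cauchy--Schwarz inequality, the first bound survives, with a smaller $c$, when both variables are truncated at $\pm T$ for a large constant $T$. The difference of the truncated means is at most $2T$ times the Kolmogorov distance between $\xi_s$ and $\xi_s'$. Since $\xi_s'$ is within $C/\sqrt n$ of $R^s_\infty$ in that distance, $D_n\ge c(\log n)/\sqrt n$ for large $n$. Step~1 covers the remaining $n$.
\end{proof}

\section{Local Structure of the Brownian Functional}

In this section $B$ is defined on $[0,1]$. Let $\Lambda$ be the least number $\ge1$ such that
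\[
|B(t)-B(s)|\le\Lambda\sqrt{|t-s|\,(1-\log|t-s|)}\qquad\text{for all }s\ne t.
\]
By the theorems of L\'evy and Fernique, $\bbp(\Lambda\ge\lambda)\le Ce^{-c\lambda^2}$. A {\it restricted statistic} is obtained from a statistic by taking each maximum over some fixed family of routes on which it is always attained. Constants will not depend on these families.

\begin{lemma}\label{shell}
Let $G$ be a restricted statistic, $x\in\bbr$, $\varepsilon>0$ and $\lambda\ge1$.

{\rm(i)} $\bbp(|G(B)-x|\le\varepsilon,\ \Lambda\ge\lambda)\le C\varepsilon e^{-c\lambda^2}$.

{\rm(ii)} There is a constant $C_0$ with the following property. Let $\cE,\cE'$ be Borel sets of paths such that $f+g\in\cE'$ whenever $f\in\cE$, $g(0)=0$ and $g$ is $C_0\lambda$-Lipschitz. Then
\[
\bbp(|G(B)-x|\le\varepsilon,\ \Lambda\le\lambda,\ B\in\cE)\le C\varepsilon\,\bbp(B\in\cE').
\]
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $2N+1$ equal intervals. Let $Z$ be the vector of the increments of $B$ over them, and let $B^\circ$ be $B$ minus its linear interpolation. Then $B^\circ$ and $Z$ are independent. For fixed $B^\circ$, $G$ is a difference of two convex $C$-Lipschitz functions of $Z$. For almost every $Z$, the gradient of each is that of the weight of a maximizing route. The two routes are constant, say $A$ and $A'$, inside one of the intervals (take $A'=\emptyset$ if $G=F_r$). The gradient of $G$ with respect to that increment is $v_A-v_{A'}$, which is non-zero by \eqref{nonzero}. So almost everywhere some partial derivative of $G$ has modulus at least $c$.

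On a line parallel to a coordinate axis, the derivative of $G$ has total variation at most $C$. Up to finitely many points, the line thus splits into a bounded number of intervals on which this derivative oscillates by at most $c/2$. On those where its modulus reaches $c$, the set $\{|G-x|\le\varepsilon\}$ has length at most $4\varepsilon/c$. By Fubini's theorem, $\{|G-x|\le\varepsilon,\ |Z|\le y\}$ has volume at most $C\varepsilon y^C$ for $y\ge1$. Therefore
\begin{equation}\label{cond}
\bbp(|G(B)-x|\le\varepsilon,\ |Z|\ge y\mid B^\circ)\le C\varepsilon e^{-cy^2},\qquad y\ge0 .
\end{equation}
Now $\Lambda\le\Lambda(B^\circ)+C|Z|$, and $\Lambda(B^\circ)$ has Gaussian tails, which gives (i).

For (ii), note that $\Lambda\le\lambda$ implies $|Z|\le C\lambda$. If, for a given $B^\circ$, some such $Z$ puts $B$ in $\cE$, then every $Z$ with $|Z|\le1$ puts $B$ in $\cE'$, so that $\bbp(B\in\cE'\mid B^\circ)\ge c$. Apply \eqref{cond} with $y=0$.
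\end{proof}

\begin{lemma}\label{persist}
Fix a unit vector $u$ and vectors $v,v'$ with $v\notin[0,\infty)u$. Let $\omega$ be a standard Brownian motion, and let $\tau,\lambda,L>0$ with $\lambda\sqrt L$ small enough. The event
\begin{equation}\label{one}
\ip{u}{\omega(s)}\le\tau+\lambda s,\qquad 0\le s\le L,
\end{equation}
has probability at most $C\tau/\sqrt L$. Its intersection with the event
\begin{equation}\label{two}
\ip{v}{\omega(s)}+\ip{v'}{\omega(2s)}\le\tau+\lambda s,\qquad 0\le s\le L/2,
\end{equation}
has probability at most $C(\tau/\sqrt L)^{1+2\theta}$. Here $C$ and $\theta\in(0,1/2)$ depend only on $u,v,v'$.
\end{lemma}

\begin{proof}
We may assume $\tau^2\le L$. Remove the drift from \eqref{one} by the Cameron--Martin formula, which only replaces $\lambda$ by $C\lambda$ in \eqref{two}. Then apply the usual $h$-transform to $\rho=\tau-\ip u\omega$ killed at $0$. Under the new law $\hat\bbp$, we have $\rho(s)=|(\tau,0,0)+\beta(s)|$, where $\beta$ is a three-dimensional Brownian motion independent of the component $\omega^\perp$ of $\omega$ orthogonal to $u$. The resulting density is at most $\tau e^{\lambda\rho(L)}/\rho(L)$, whose norm in $L^2(\hat\bbp)$ is at most $C\tau/\sqrt L$. This proves the first claim. For the second, by the Cauchy--Schwarz inequality, it suffices to bound the $\hat\bbp$-probability of \eqref{two} by $C(\tau^2/L)^c$.

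Under $\hat\bbp$, $\omega$ is within $2\tau$ of $\omega^\circ=-|\beta|u+\omega^\perp$. So \eqref{two} implies
\[
\ip v{\omega^\circ(s)}+\ip{v'}{\omega^\circ(2s)}\le\sqrt s,\qquad C\tau^2\le s\le L/2 .
\]
The vectors $\xi_i=2^{-i/2}(\beta,\omega^\perp)(2^i)$ form a stationary Gaussian Markov chain. At $s=2^i$, the last inequality says that $(\xi_i,\xi_{i+1})$ avoids a fixed open set $O$. This set is not empty, because some $y$ satisfies $\ip uy\le0$ and $\ip vy>1$.

The transition operator of $(\xi_i)$ is the Mehler operator. On the Gaussian $L^2$ space it is Hilbert--Schmidt, and it attains its norm $1$ only at constants. The operator killed on $O$ has a smaller non-negative kernel, so it is compact and attains its norm at a non-negative function. If this norm were $1$, that function would be constant and $O$ would be a null set. The norm is therefore less than $1$. Since $O$ must be avoided at least $\log_2(L/\tau^2)-C$ times in succession, the bound follows.
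\end{proof}

Let $k$ be an integer and $\delta=2^{2-k}$. Call $t\in[0,1]$ {\it $k$-critical} if there are two $k^2\sqrt\delta$-optimal routes for $B$, possibly for different values of $r$, such that across $[t-\delta,t+\delta]$ either one of them has a wild pair or their pairs have different directions.

\begin{lemma}\label{critical}
There are $k_0$ and $\theta\in(0,1/2)$ such that, for $k\ge k_0$, $t\in[0,1]$, and every restricted statistic $G$,
\[
\bbp(|G(B)-x|\le\varepsilon,\ \Lambda\le k,\ t\text{ is $k$-critical})\le \varepsilon k^C(\delta/\rho)^{1+\theta}\rho^{1/2},
\]
where $\rho=\max(\delta,\min(t,1-t))$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\le k$ and that the routes $\gamma,\gamma'$ make $t$ critical. Mark the number $\rho$ and the distances from $t$ to the jumps of $\gamma$ and $\gamma'$. Among the intervals $[2^{-i},2^{1-i}]\subset[\delta,k^{-4}]$, discard those containing a mark. The others merge into a bounded number of maximal intervals $[s,s']$, which we call {\it gaps}. There are at most $k^C$ possible families of gaps, and for each family
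\begin{equation}\label{gaps}
\prod_{s'\le\rho}\frac s{s'}\le Ck^4\frac\delta\rho,\qquad\prod_{s\ge\rho}\frac s{s'}\le Ck^4\rho .
\end{equation}

Fix a gap, and put $L=s'-s\ge s'/2$ and $\tau=Ck^2\sqrt s$. Let
\[
\omega^\pm(\sigma)=B(t\pm(s+\sigma))-B(t\pm s),\qquad0\le\sigma\le L.
\]
Both processes are defined if $s'\le\rho$, and at least one of them is defined otherwise. Let $(A,A')$ be the pair of $\gamma$ across $[t-s,t+s]$. The oscillation of $B$ on this interval is at most $Ck^{3/2}\sqrt s$, and $\gamma$ is constant on the two adjoining windows of length $L$. Postponing the passage from $A$ to $A'$ into the right window, we get from \eqref{parts} and near-optimality that
\begin{equation}\label{postpone}
\sum_p\ip{v_{H_{p-1}}-v_{H_p}}{\omega^+(\sigma_p)}\le\tau
\end{equation}
for all $A=H_0\le\dots\le H_q=A'$ and $0\le\sigma_1\le\dots\le\sigma_q\le L$. The same holds for $\omega^-$ with the $\sigma_p$ in reverse order, and for $\gamma'$ in place of $\gamma$. Exchanging the routes if necessary, either $(A,A')$ is wild or the two pairs have different directions.

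In each of three cases we extract some inequalities from \eqref{postpone}. We bound their probability after weakening them to allow for the addition of a $C_0k$-Lipschitz function to $B$. This introduces a drift $\lambda=Ck$, and $\lambda\sqrt L\le C/k$ is small.

{\it Case 1: $s\ge\rho$.} Suppose, by symmetry, that $t\le1/2$. Some $H$ between $A$ and $A'$ has $v_H\ne v_{A'}$, and $\ip{v_H-v_{A'}}{\omega^+}\le\tau$ on $[0,L]$. By Lemma~\ref{persist}, the probability is at most $k^C(s/s')^{1/2}$.

{\it Case 2: $s'\le\rho$ and $v_A=v_{A'}$.} For $H$ as above, all the increments of $\ip{v_H-v_A}{\omega^+}$ are at most $\tau$. Considering disjoint intervals of length $\tau^2$, we see that the probability is at most $C\exp(-cL/\tau^2)\le k^C(s/s')^2$.

{\it Case 3: $s'\le\rho$ and $v_A-v_{A'}$ is a positive multiple of a unit vector $u$.} Both $\omega^+$ and $\omega^-$ then satisfy \eqref{one}, after enlarging the constant in $\tau$. In addition, $\omega^+$ satisfies \eqref{two} for one of finitely many choices of $v,v'$. If $(A,A')$ is wild, take $v=v_H-v_{H'}\notin[0,\infty)u$ and $v'=v_{H'}-v_{A'}$, and use the times $0,\sigma,2\sigma$ in \eqref{postpone}. Otherwise take for $v$ the direction of the pair of $\gamma'$, and $v'=0$. By Lemma~\ref{persist} and independence, the probability is at most $k^C(s/s')^{1+\theta}$.

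Let $\cE'$ be the event that, for some family of gaps, each gap satisfies one of the weakened conditions relevant to it. Different gaps involve independent increments. So \eqref{gaps} gives $\bbp(B\in\cE')\le k^C(\delta/\rho)^{1+\theta}\rho^{1/2}$, and Lemma~\ref{shell}(ii) completes the proof.
\end{proof}

\section{Markov Bridges and Block Replacement}

We begin with local estimates, obtained by Nagaev's spectral method \cite{Na1}. Let $p_s(x,x';y)=\bbp_x(X_s=x',S_s=y)$. Let $\varphi_s$ be the $N(0,sI)$ density and $\kappa$ the covolume of $\Gamma_0$. For $\zeta\in\mathbb C^d$, put $P_\zeta(x,x')=\bbe_x[e^{\zeta\cdot S_1};X_1=x']$. For $y\in\mathbb L_s$ and any real $\zeta_0$, Fourier inversion gives
\begin{equation}\label{fourier}
p_s(x,x';y)=\frac{\kappa}{(2\pi)^{d}}\int e^{-\zeta\cdot y}P^s_\zeta(x,x')\,dt,\qquad\zeta=\zeta_0+it,
\end{equation}
the integral being over a fundamental domain of the dual lattice, centered at $0$. If $P_{it}$ has spectral radius $1$, then by Wielandt's theorem the value of $e^{it\cdot S}$ along a loop of length $k$ is the $k$-th power of a fixed number, so that $e^{it\cdot y}=1$ on $\Gamma_0$. Hence, for $\zeta_0$ small and $t$ away from $0$, $P_\zeta^s=O(e^{-cs})$. Near $\zeta=0$, perturbation of the simple eigenvalue $1$ gives
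\[
P^s_\zeta(x,x')=\pi_{x'}\bigl(1+\alpha\cdot\zeta+O(|\zeta|^2)\bigr)\exp\Bigl\{s\Bigl(\frac{\zeta\cdot\zeta}2+K_3(\zeta)+O(|\zeta|^4)\Bigr)\Bigr\}+O(e^{-cs}),
\]
where $\alpha=\alpha(x,x')\in\bbr^d$ and $K_3$ is a real cubic form. Taking $\zeta_0=y/s$ in \eqref{fourier}, we obtain, for large $s$,
\begin{equation}\label{llt}
p_s(x,x';y)=\kappa\pi_{x'}\varphi_s(y)\Bigl(1+O\Bigl(\frac{(1+|y|/\sqrt s)^3}{\sqrt s}\Bigr)\Bigr),\qquad y\in\mathbb L_s,\ |y|\le s^{3/5}.
\end{equation}

We also need a smooth interpolation of $p_s$. Let $\chi$ be a real Schwartz function whose Fourier transform has small support and equals $1$ near $0$. For $y\in\bbr^d$, put
\[
q_s(x,x';y)=\pi_{x'}^{-1}\bbe_x[\chi(y-S_s);X_s=x'].
\]
The same expansion, with $\zeta_0=0$, shows that $p_s=\kappa\pi_{x'}q_s+O(e^{-cs})$ on $\mathbb L_s$. It also shows that, for each multi-index $\beta$ and uniformly in $y$,
\begin{equation}\label{edge}
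\partial^\beta q_s=\partial^\beta\psi_s+O(s^{-(d+|\beta|+2)/2}),\qquad\psi_s:=(1-\alpha\cdot\nabla-sK_3(\nabla))\varphi_s .
\end{equation}

Fix a unit vector $u$. Condition the chain on an event $\{X_0=x,X_\ell=x',S_\ell=z\}$ of positive probability, call the resulting law $\bbp^*$, and let $M=\max_{k\le\ell}\ip u{S_k}$. For $b\ge\max(0,\ip uz)$, put $h=b-\ip uz$. For a Brownian bridge from $0$ to $z$ in time $\ell$, the corresponding maximum exceeds $b$ with probability $e^{-2bh/\ell}$. The quantile map
\[
\widehat M(b)=\inf\{y\ge0:\bbp^*(M>y)\le e^{-2bh/\ell}\}
\]
thus carries the law of the Brownian maximum to that of $M$.

\begin{lemma}\label{bridge}
Let $\eta=1/(8d+24)$ and $L=1+(|z|+b)/\sqrt\ell$. If $\ell$ is large, $h\ge\ell^{1/2-\eta}$ and $L\le(\log\ell)^{1/3}$, then $|\widehat M(b)-b|\le CL^2$.
\end{lemma}

\begin{proof}
It is enough to prove, with both hypotheses relaxed by a factor $2$, that
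\begin{equation}\label{refl}
\bbp^*(M>b)=e^{-2bh/\ell}\bigl(1+O(L^2(b+h)/\ell)\bigr).
\end{equation}
Indeed, the derivative of $2bh/\ell$ in $b$ is $2(b+h)/\ell$, so the lemma follows by applying \eqref{refl} at $b\pm CL^2$. (If $b<CL^2$, the lower bound on $\widehat M(b)$ is trivial.)

Let $T$ be the first $k$ with $\ip u{S_k}>b$, and let $z^*=z+2hu$. On $\{T\le\ell\}$, put $s=\ell-T$, $y=z-S_T$ and $y^*=z^*-S_T$. The overshoot $o=\ip u{S_T}-b$ is bounded. The mirror image of $y$ in $u^\perp$ is $\bar y=y^*+2ou$, and $\ip u{\bar y}=h+o$. Write the part of $K_3(\nabla)$ which is odd in $\partial_u$ as $\partial_uQ(\nabla)$, with $Q$ a quadratic form. Since $s\,\partial_u\varphi_s=-\ip u\cdot\varphi_s$, we have
\begin{align*}
\psi_s(y)&=\psi_s(\bar y)+2\bigl(\ip\alpha u\partial_u+s\,\partial_uQ(\nabla)\bigr)\varphi_s(\bar y)\\
&=\psi_s(\bar y)-2(h+o)Q(\nabla)\varphi_s(\bar y)+O(1)\,\partial_u\varphi_s(\bar y)\\
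&=\psi_s(y^*)-2hQ(\nabla)\varphi_s(y^*)+O(1)\,\partial_u\varphi_s(y^*)+O\bigl(s^{-(d+2)/2}+hs^{-(d+3)/2}\bigr).
\end{align*}
Here $\partial_u\varphi_s(y^*)\le0$. Put $\mathcal D_\pm=1-2hQ(\nabla)\mp C\partial_u$ and $\epsilon=C\ell^{-d/2-3/4}$. For $s\ge\ell^{1-3\eta}$, \eqref{edge} now gives
\begin{equation}\label{sandwich}
\mathcal D_-q_s(X_T,x';y^*)-\epsilon\le\frac{p_s(X_T,x';y)}{\kappa\pi_{x'}}\le\mathcal D_+q_s(X_T,x';y^*)+\epsilon .
\end{equation}
For $0\le s<\ell^{1-3\eta}$, \eqref{azuma} shows that $p_s$, $q_s$ and the derivatives of $q_s$ are smaller than any power of $1/\ell$ at points of norm at least $h/2$. So \eqref{sandwich} holds for these $s$ too. For the same reason, $|\mathcal D_\pm q_0(X_\ell,x';z^*-S_\ell)|\le\epsilon$ on $\{T>\ell\}$.

The processes $\mathcal D_\pm q_{\ell-k}(X_k,x';z^*-S_k)$, $0\le k\le\ell$, are martingales. Stopping them at $\min(T,\ell)$, and using \eqref{sandwich} and then \eqref{edge}, we find
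\[
\frac{\bbp_x(T\le\ell,X_\ell=x',S_\ell=z)}{\kappa\pi_{x'}}=\psi_\ell(z^*)+O\Bigl(\frac{L^2(b+h)}\ell\Bigr)\varphi_\ell(z^*)+O(\epsilon).
\]
Divide by $p_\ell(x,x';z)/(\kappa\pi_{x'})=\psi_\ell(z)+O(\epsilon)$. We have $\varphi_\ell(z^*)/\varphi_\ell(z)=e^{-2bh/\ell}$. On the segment $[z,z^*]$, the ratio $\psi_\ell/\varphi_\ell$ is close to $1$ and has gradient $O(L^2/\ell)$. Finally, $\varphi_\ell(z^*)h/\ell\ge\ell^{-d/2-1/2-\eta-o(1)}$, which absorbs $\epsilon$. This proves \eqref{refl}.
\end{proof}

Halve $[0,n]$ repeatedly, rounding the midpoints to integers. {\it Level} $k\ge1$ consists of $2^{k-1}$ {\it blocks}, whose lengths are within $1$ of $n2^{1-k}$. Its {\it skeleton} is the family of the values of $(X,S)$ at the endpoints of these blocks. From now on $B$ is defined on $[0,n]$, and the notions of Section~4 refer to $B(n\,\cdot)/\sqrt n$.

\begin{lemma}\label{coupling}
For large $n$, the chain and $B$ can be constructed together so that the following holds for all the levels $k$ with $n2^{1-k}\ge(\log n)^{30}$.

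{\rm(i)} Given the skeleton of level $k$, the bridges of $B$ over the blocks $I$ of that level are standard Brownian bridges, and the pairs formed by the chain on $I$ and the bridge over $I$ are independent.

{\rm(ii)} With probability at least $1-n^{-10}$, we have $|S-B|\le C(k\Lambda)^3$ at the endpoints of the blocks of level $k$, for all these $k$, and $\sup_{[0,n]}|S-B|\le C(\log n)^{30}$.
\end{lemma}

\begin{proof}
Condition on the end states of a block of length $\ell$ and on the increment $z$ of $S$ over it. Suppose that $L:=1+|z|/\sqrt\ell\le(\log n)^{7/4}$. To the value of $S$ at the midpoint add an independent uniform point of a fundamental cell of $\Gamma_0$. Standardize the result as for a Brownian bridge, and call it $\xi'$. By \eqref{llt}, on the ball $|y|\le(\log n)^2$ the density of $\xi'$ with respect to the standard Gaussian law is
\[
f(y)=1+O\bigl((L+|y|)^3/\sqrt\ell\bigr).
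\]
By \eqref{azuma} and \eqref{llt}, both laws give mass at most $n^{-20}$ to the complement of this ball. At a cost $O(n^{-20})$ in total variation, we may thus set $f=1$ there and renormalize.

Averaging $f$ over its last coordinates preserves the estimate. So, given the first $i-1$ coordinates $y_1,\dots,y_{i-1}$, the tail of the $i$-th coordinate beyond $y_i$, on the side away from $0$, is the Gaussian tail times $1+O((L+|y|)^3/\sqrt\ell)$. The Gaussian hazard rate is bounded below on $[-1,\infty)$. Matching conditional quantiles, one coordinate at a time, therefore gives a standard Gaussian vector $\xi$ such that
\begin{equation}\label{step}
\sqrt\ell\,|\xi'-\xi|\le C(L+|\xi|)^3
\end{equation}
outside an event of probability $O(n^{-20})$. If $L>(\log n)^{7/4}$, use any coupling. The same argument, with $L=1$, couples $S_n$ with $B(n)$ given $X_0$.

Now start from independent $B$ and $X_0$, and generate $(X_n,S_n)$ from $B(n)$. Level by level, generate the midpoint value of $(X,S)$ in each block through the above coupling, taking for $\xi$ the standardized midpoint of the bridge of $B$ and using fresh auxiliary randomness. When $n2^{1-k}<(\log n)^{30}$, fill in the blocks independently with their conditional laws. This gives (i).

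For (ii), we may assume that $\Lambda\le\log n$ and that none of the couplings \eqref{step} fails. If the bound holds at level $k$, then $L+|\xi|\le C\Lambda\sqrt k$ for each block of that level. For large $n$ this constant does not depend on the one in (ii), since $(k\Lambda)^3=o(\sqrt\ell)$. By \eqref{step}, the error then grows by at most $C\Lambda^3k^{3/2}$ at the next level, which closes the induction. Inside the final blocks, both $S$ and $B$ vary by $O((\log n)^{30})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
The bound \eqref{conc} follows from the first assertion and Lemma~\ref{shell}(i). For the first assertion we may take $n$ large and use the coupling of Lemma~\ref{coupling}. Let $k_*=\lceil C_*\log\log n\rceil$, with $C_*$ so large that $2^{-\theta k_*}\le(\log n)^{-32}$, where $\theta$ is as in Lemma~\ref{critical}. Only the levels $k\le k_*$ will be used.

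\smallskip
{\it Step 1: corrected arrays.}
For a block $I$, let $z_I$ be the increment of $S$ over $I$, and let $Y_I$ be the bridge of $B$ over $I$ plus the linear path from $0$ to $z_I$. For each direction $u$, let $b_{I,u}=\max\ip u{Y_I}$, and let $M_{I,u}$ be the corresponding maximum for $S$. Put $\widehat M_{I,u}=\widehat M(b_{I,u})$, using the quantile map for the length, the end states and the increment of $I$. Let $\widehat W_I$ be the array $W(Y_I)$ with $b_{I,u}$ replaced by $\widehat M_{I,u}$ in \eqref{tame}, for every $u$. The null and wild entries are left unchanged.

For a block $I$ of level $k$, with halves $I'$ and $I''$, define
\[
W^0_I=\widehat W_I,\qquad W^1_I=\begin{cases}\widehat W_{I'}\otimes\widehat W_{I''},&k<k_*,\\ W(S|_I),&k=k_*.\end{cases}
\]
Given the skeleton of level $k$, the pairs $(W^0_I,W^1_I)$ are independent. In both arrays all the excesses are non-negative, and those of null pairs vanish. Moreover, for each single direction $u$,
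\begin{equation}\label{match}
\begin{gathered}
\text{the entries of direction $u$ have the same}\\
\text{conditional joint law in $W^0_I$ as in $W^1_I$.}
\end{gathered}
\end{equation}
Indeed, in each array their excesses equal $|v_A-v_{A'}|$ times one variable. For $W_I^0$ this variable is $\widehat M_{I,u}$. For $W_I^1$ it is $M_{I,u}$ if $k=k_*$. If $k<k_*$, it is
\[
\max\bigl(\widehat M_{I',u},\ \ip u{z_{I'}}+\widehat M_{I'',u}\bigr),
\]
because any intermediate $H$ splits the pair into two pairs which are null or of direction $u$, and so yields a convex combination of these two numbers. By the definition of $\widehat M$ and the Markov property, each of these variables has the conditional law of $M_{I,u}$.

Let $\Phi(\bW)$ be the indicator that $G(\bW)\le x_G$ for all $G$, and let $\bW^i_k$ be the list of the arrays $W^i_I$ of level $k$. Then $\Phi(\bW^1_k)=\Phi(\bW^0_{k+1})$ and $\Phi(\bW^1_{k_*})=\Phi(S)$. It therefore suffices to bound
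\begin{equation}\label{telescope}
|\bbe\Phi(\bW^0_1)-\bbe\Phi(B)|+\sum_{k\le k_*}|\bbe\Phi(\bW^1_k)-\bbe\Phi(\bW^0_k)| .
\end{equation}

\smallskip
{\it Step 2: the size of the corrections.}
For $k<k_*$, let $\Delta_k$ be the largest of the numbers $|\widehat M_{I,u}-b_{I,u}|$ and of the values of $|S-B|$ at the endpoints of $I$, over the blocks $I$ of levels $k$ and $k+1$. Define $\Delta_{k_*}$ in the same way, using level $k_*$ and $\sup|S-B|$. The excesses of $W^0_I$ and $W^1_I$ are within $C\Delta_k$ of those of $W(B|_I)$. A sequence $A_0\le A_1\le\cdots$ changes value at most $N$ times, and its base values telescope between changes. So its weight for any list made of arrays $W^0_I$ and $W^1_I$ of level $k$ is within $C\Delta_k$ of its weight for the arrays of $B$.

The quantile coupling minimizes the expectation of any convex function of the difference. With $y=C(\log n)^{30}$, Lemma~\ref{coupling} and the Cauchy--Schwarz inequality thus give
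\[
\bbe\bigl(|\widehat M_{I,u}-b_{I,u}|-y\bigr)_+\le\bbe\bigl(|M_{I,u}-b_{I,u}|-y\bigr)_+\le Cn^{-4}.
\]
Hence there is an event $\Omega_0$ of probability at least $1-n^{-2}$ on which the bounds of Lemma~\ref{coupling}(ii) hold and
\begin{equation}\label{crude}
\Delta_k\le(\log n)^{31},\qquad k\le k_*.
\end{equation}

Let $\cG$ be the event that $\Lambda\le k_*$ and that $\max_I\ip u{B-B(t)}\ge n^{(1-\eta)/2}$ for every direction $u$ and every block $I=[s,t]$ of level at most $k_*$. On $\Omega_0\cap\cG$, Lemma~\ref{bridge} applies to each block of level $k\le k_*$, with $L\le C\Lambda\sqrt k$. Therefore
\begin{equation}\label{fine}
\Delta_k\le C(k\Lambda)^3\quad\text{on }\Omega_0\cap\cG,\qquad k<k_*.
\end{equation}
To control $\cG^c$, use Lemma~\ref{shell}(i) for $\Lambda>k_*$. For $\Lambda\le k_*$ use Lemma~\ref{shell}(ii) and the first part of Lemma~\ref{persist}, applied backwards from the right end of each block, with $\tau=n^{-\eta/2}$, $\lambda=C_0k_*$ and $L=2^{-k_*}$. For every restricted statistic $G$, this gives
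\begin{equation}\label{bad}
\bbp\bigl(|G(B)-x|\le C(\log n)^{31},\ \cG^c\bigr)\le\frac{C(\log n)^{31}}{\sqrt n}\bigl(e^{-ck_*^2}+4^{k_*}n^{-\eta/2}\bigr)\le\frac{C2^{-k_*}}{\sqrt n}.
\end{equation}
By \eqref{crude}, \eqref{fine}, \eqref{bad} and Lemma~\ref{shell}(i), the first term of \eqref{telescope} is $O(1/\sqrt n)$.

\smallskip
{\it Step 3: replacing one block.}
Pass from $\bW^0_k$ to $\bW^1_k$ by changing one block at a time. Let $\bW$ and $\widetilde\bW$ be the lists just before and just after the block $I$ is changed. Write $\bW^I$ for the list $\bW$ with all the excesses at $I$ set to $0$. For $\mathsf t$ either a direction or the wild type, write $\bW^{I,\mathsf t}$ for the list in which only the excesses of type $\mathsf t$ are kept at $I$. Then
\[
F_r(\bW)=\max_{\mathsf t}F_r(\bW^{I,\mathsf t}),\qquad F_r(\bW^{I,\mathsf t})\ge F_r(\bW^I).
\]
Call $\mathsf t$ {\it active} if the last inequality is strict for some $r$. Summing over the directions $u$, define
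\[
\Psi(\bW)=\Phi(\bW)-\Phi(\bW^I)-\sum_u\bigl(\Phi(\bW^{I,u})-\Phi(\bW^I)\bigr).
\]
This bounded quantity vanishes unless the wild type is active or two directions are active. We have $\bW^I=\widetilde\bW^I$. By \eqref{match} and conditional independence, $\bW^{I,u}$ and $\widetilde\bW^{I,u}$ have the same law. Therefore
\[
|\bbe\Phi(\widetilde\bW)-\bbe\Phi(\bW)|=|\bbe\Psi(\widetilde\bW)-\bbe\Psi(\bW)|\le C\,\bbp(\cE_I),\qquad\cE_I:=\{\Psi(\widetilde\bW)\ne\Psi(\bW)\}.
\]
The event $\cE_I$ has two consequences.

First, $\Phi$ takes different values at $\bW$ and $\widetilde\bW$, or at $\bW^{I,u}$ and $\widetilde\bW^{I,u}$ for some $u$. A base value is the weight of a constant route, so setting excesses to $0$ in the arrays of $B$ turns a statistic into a restricted statistic. By Step 2,
\begin{equation}\label{near}
|G'(B)-x_G|\le C\Delta_k
\end{equation}
for some $G$, where $G'$ belongs to a deterministic family of at most $C$ restricted statistics, depending on $I$.

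Second, for one of the two lists, the wild type or two directions are active. Suppose that $\Omega_0$ occurs and that $\Lambda\le k$. The excesses at $I$ are then at most $Ck^{3/2}\sqrt{n2^{-k}}$, and so is $\Delta_k$. If $\mathsf t$ is active, a maximizing sequence for the corresponding $F_r(\bW^{I,\mathsf t})$ has a pair of type $\mathsf t$ at $I$. Its weight is at least $F_r(\bW)$ minus the largest excess at $I$. It thus yields a $Ck^{3/2}\sqrt{n2^{-k}}$-optimal route for $B$, whose pair across $I$ enlarges a pair of type $\mathsf t$. After increasing $k_0$ if necessary, we conclude that for $k\ge k_0$ the rescaled center of $I$ is $k$-critical.

\smallskip
{\it Step 4: summation.}
There are fewer than $2^{k_*}$ blocks in all the levels together. By \eqref{crude}, \eqref{bad} and \eqref{near}, the complement of $\Omega_0\cap\cG$ contributes $O(1/\sqrt n)$ to $\sum_I\bbp(\cE_I)$. We now work on $\Omega_0\cap\cG$.

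The event $\Lambda>k$ can occur only if $k<k_*$. By \eqref{fine} and Lemma~\ref{shell}(i), its contribution at level $k$ is at most
\[
\frac{C2^k}{\sqrt n}\sum_{\lambda=k}^\infty(k\lambda)^3e^{-c\lambda^2},
\]
and the sum of these terms over $k$ is $O(1/\sqrt n)$.

There remains the event $\Lambda\le k$. The levels $k<k_0$ contribute $O(1/\sqrt n)$, again by Lemma~\ref{shell}(i). For $k\ge k_0$ we apply Lemma~\ref{critical}, with $\delta=2^{2-k}$. For the $i$-th block from the nearer end of $[0,n]$, $\rho$ is of order $i\delta$, and
\[
\sum_{i\le2/\delta}i^{-1-\theta}(i\delta)^{1/2}\le C\delta^\theta .
\]
By \eqref{fine}, a level $k<k_*$ therefore contributes at most $Ck^C2^{-\theta k}/\sqrt n$, which is summable in $k$. By \eqref{crude}, the level $k_*$ contributes at most $C(\log n)^{31}k_*^C2^{-\theta k_*}/\sqrt n\le C/\sqrt n$. So \eqref{telescope} is $O(1/\sqrt n)$.
\end{proof}

\section{Concluding Remarks}

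\noindent\textbullet\quad For cyclic and for symmetric $P$, \cite[Theorems 4.2 and 4.3]{HL} determine when $\Sigma$ is a multiple of the iid uniform covariance matrix. To conclude that the other chains do not have the GUE limit, one must know that the limiting law determines $\Sigma$. A rigidity theorem for $R^1_\infty$ conditioned on $B(1)$, and several counterexamples, are given in \cite{HK}. For the whole shape there is a short unconditional argument, valid for every chain.

\begin{proposition}
The law of $R_\infty=(R^1_\infty,\dots,R^m_\infty)$ determines $\Sigma$ up to a relabeling of the letters. It is the law of a positive multiple of the spectrum of the $m\times m$ traceless GUE if and only if $\pi$ is uniform and $\Sigma$ is a positive multiple of $I-\mathbf 1\mathbf 1^T/m$.
\end{proposition}

\begin{proof}
For $t_1>\dots>t_m$, the variable $\sum_rt_rR^r_\infty=\sum_{r<m}(t_r-t_{r+1})F_r(B)$ is the supremum of a bounded centered Gaussian process. The logarithm of its tail at $x$ is asymptotic to $-x^2/(2\sigma^2(t))$, where $\sigma^2(t)$ is the largest variance of the process (see \cite{Li}). Here
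\[
\sigma^2(t)=\max_{A_r\in\cO_r}y^T\Sigma y,\qquad y=t_m\mathbf 1+\sum_{r<m}(t_r-t_{r+1})\mathbf 1_{A_r}.
\]
Each such $y$ is majorized by $t$, so it is a convex combination of rearrangements of $t$. Since $\sum_i\pi_iy_i=\sum_r\pi_{(r)}t_r$, only rearrangements ordered like $\pi$ can occur, and these are themselves obtained from nested sets $A_r$. By convexity, $\sigma^2(t)$ is the maximum of $y^T\Sigma y$ over these rearrangements.

If two chains have the same limiting law, they have the same function $\sigma^2$. A relabeled covariance form of the first then agrees with one of the second on a set of positive measure, and hence everywhere. Comparing with iid uniform letters gives the condition on $\Sigma$. If $\pi$ is not uniform, then $\cO_r$ is a singleton for some $0<r<m$, so $V^r_\infty$ is a centered Gaussian variable, whereas for the traceless GUE it is almost surely positive. Conversely, under the two conditions, $R_\infty$ has the law of a multiple of the iid uniform limit.
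\end{proof}

\noindent\textbullet\quad Aperiodicity cannot be dropped from Theorem~\ref{main}. For the alternating chain on two letters, $R_\infty=0$, while $LI_n>n/2$ for odd $n$, so that $D_n=1$ for odd $n$.

\medskip
\noindent\textbullet\quad In contrast to \cite{DH}, we have not tracked how the constants depend on the law of the letters. Theorem~\ref{main} therefore says nothing about alphabets which grow with $n$.

\end{document}
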